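\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\def\L{\mathbf{L}}

\begin{document}

\title{Bounded Entropy Solutions for Isentropic Gas Flow\\ in a General Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isentropic Euler equations in a nozzle of variable cross
section, and in spherical symmetry outside a ball. For every adiabatic exponent
$\gamma>1$ and arbitrarily large bounded data, we prove that an $\L^\infty$
entropy solution exists for all times. The variation of the cross section need
not be small or monotone. For data of finite energy, under an integrability
condition on the geometry, we obtain an explicit bound which is independent of
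time. Solutions are built locally by a fractional step scheme. They are then
estimated with a barrier made from a primitive of their own energy, adapting an
argument of Amadori and Shen for a scalar erosion model. The estimates hold for
every bounded entropy solution, however it is constructed.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem for isentropic flow in a nozzle,
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\rho_t+m_x=-a(x)\,m\,,\\[1mm]
m_t+\big(m^2/\rho+p(\rho)\big)_x=-a(x)\,m^2/\rho\,,
\end{array}\right.
\qquad t\ge0,\quad x\in\R\,,
\end{equation}
with initial condition
\begin{equation}\label{init}
(\rho,m)(0,x)=U_0(x)\,.
\end{equation}
Here $\rho$ is the density, $m=\rho u$ is the momentum, $A(x)$ is the area of
the cross section and $a=A'/A$. The pressure is normalized as
$$
p(\rho)=\frac{\theta^2}{\gamma}\rho^\gamma\,,\qquad \gamma>1\,,\qquad
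\theta=\frac{\gamma-1}2\,.
$$
Throughout the paper we assume that
\begin{equation}\label{A}
A \mbox{ is locally Lipschitz}\,,\qquad \inf A>0\,,\qquad a\in\L^\infty(\R)\,.
\end{equation}
Write $U=(\rho,m)$ and $r=\rho^\theta$, and set $u=0$ at the vacuum. The sound
speed is $c=\theta r$, and the Riemann invariants are $w=u+r$ and $z=u-r$. For
smooth solutions,
\begin{equation}\label{riem}
w_t+(u+c)w_x=-a\,c\,u\,,\qquad z_t+(u-c)z_x=a\,c\,u\,.
\end{equation}

System \eqref{eq} is the classical model for ducts such as the Laval nozzle. It
also describes spherically symmetric flow outside a ball of radius $R$ in
$\R^n$. For this one takes $A=(R+|x|)^{n-1}$ and looks for solutions with
$\rho$ even and $m$ odd in $x$. This symmetry is the weak form of the condition
$m=0$ on the ball.

When $a=0$, bounded data give global bounded entropy solutions for every
$\gamma>1$, by compensated compactness \cite{DiP,DCL,LPT,LPS}. When $a\neq0$,
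the obstacle is the $\L^\infty$ estimate. The right hand sides in \eqref{riem}
are quadratic in $(w,z)$, so the maximum principle leads to a Riccati
inequality and to a bound for short times only, as in \cite{MT}. The $BV$
theory of \cite{Liu} requires small variation and excludes sonic states.

Chen and Glimm \cite{CG} stated a global existence theorem for large bounded
data and $1<\gamma\le5/3$, with bounds depending on time. Their $\L^\infty$
estimate was disputed by Tsuge \cite{T06}, and subsequent papers have
established such estimates under additional hypotheses. For nozzles, these are
sign or smallness conditions on the geometry or on the data \cite{Lu,T12,T13}.
The closest results that we know are those of Tsuge \cite{T17} and of Cao,
Huang and Yuan \cite{CHY}. They allow large data and give bounds uniform in
time, provided that $\|a\|_{\L^1}$ is below a threshold depending on $\gamma$.
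Outside a ball, the results of \cite{Chen,T06,HLY} require that $z$ is
initially nonnegative, or that its negative part decays at infinity. For
general geometries and large data, global solutions are available in the larger
class of finite energy \cite{LW,CP,CS}, without pointwise bounds.

In this paper we prove the $\L^\infty$ estimate with no sign or smallness
condition. Our solutions take values in the compact convex sets
$$
\Sigma_M\doteq\{U:\ |u|+r\le M\}
=\{(\rho,m):\ \rho\ge0,\ |m|\le\rho(M-\rho^\theta)\}\,.
$$
We always assume that $U_0$ is measurable, with values in $\Sigma_{M_0}$ for
some $M_0>0$.

Let $\omega$ be the probability density on $(-1,1)$ proportional to
$(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. Each $\psi\in C^2(\R)$ generates a
weak entropy pair
\begin{equation}\label{pair}
\eta=\rho\int\psi(u+rs)\,\omega(s)\,ds\,,\qquad
q=\rho\int(u+\theta rs)\,\psi(u+rs)\,\omega(s)\,ds\,,
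\end{equation}
and $\eta$ is convex in $U$ if $\psi$ is convex \cite{LPT}. The source in
\eqref{eq} equals $-auU$, so we also need
$$
\eta^\sharp\doteq U\cdot\nabla\eta
=\rho\int\big[\psi(u+rs)+\theta rs\,\psi'(u+rs)\big]\,\omega(s)\,ds\,.
$$
The functions $\eta$, $q$ and $u\eta^\sharp$ are continuous on each $\Sigma_M$.

\begin{definition}\label{def}
A measurable function $U$ is an \textbf{entropy solution} of
\eqref{eq}--\eqref{init} on $[0,T)$ if:
\begin{itemize}
\item[\bf (H1)] $U$ takes values in $\Sigma_M$ for some finite $M$;
\item[\bf (H2)] for every convex $\psi\in C^2(\R)$ and every Lipschitz
$\varphi\ge0$ with compact support in $[0,T)\times\R$,
\begin{equation}\label{ent}
\int_0^T\!\!\int\big(\eta\varphi_t+q\varphi_x-a\,u\,\eta^\sharp\varphi\big)\,dx\,dt
+\int\eta(U_0)\varphi(0,x)\,dx\ \ge\ 0\,.
\end{equation}
\end{itemize}
It is a \textbf{global} entropy solution if this holds for every $T>0$.
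\end{definition}

The choices $\psi(\xi)=\pm1,\pm\xi$ give the weak form of
\eqref{eq}--\eqref{init}. Our first result concerns arbitrary bounded data.

\begin{theorem}\label{th1}
Let $\gamma>1$. Assume \eqref{A} and one of the conditions
$$
\mbox{\bf (A1)}\quad A\in\L^\infty(\R)\,,\qquad\qquad
\mbox{\bf (A2)}\quad x\,a(x)\in\L^\infty(\R)\,.
$$
Then, for every $M_0$ and every $U_0$ with values in $\Sigma_{M_0}$, problem
\eqref{eq}--\eqref{init} has a global entropy solution. Moreover, every entropy
solution on $[0,T)$ satisfies
$$
|u|+\rho^\theta\le M^*(T)\qquad\mbox{a.e.},
$$
where the nondecreasing function $M^*$ depends only on $\gamma$, $A$ and $M_0$.
Under {\bf (A1)} one can take $M^*(T)=C(1+T)^{(\gamma+1)/(\gamma-1)}$.
\end{theorem}

For the second result, let $\Pi(\rho)=p(\rho)/(\gamma-1)$. The energy relative
to a gas at rest with density $\rho_\infty\ge0$ is
\begin{equation}\label{rel}
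H_\infty(U)\doteq\tfrac12\rho u^2+\Pi(\rho)-\Pi(\rho_\infty)
-\Pi'(\rho_\infty)(\rho-\rho_\infty)\,.
\end{equation}

\begin{theorem}\label{th2}
Let $\gamma>1$. Assume \eqref{A} and, for some $\rho_\infty\ge0$,
$$
J\doteq\int_\R|a|^{1+\theta}A^{-\theta}\,dx<\infty\,,\qquad
E\doteq\int_\R A\,H_\infty(U_0)\,dx<\infty\,.
$$
Then \eqref{eq}--\eqref{init} has a global entropy solution. Every entropy
solution, on any time interval, satisfies
\begin{equation}\label{unif}
|u|+\rho^\theta\ \le\ C_\gamma\max\left\{M_0\,,\ \rho_\infty^\theta\,,\
\big(JE^\theta\big)^{1/\gamma}\right\}\qquad\mbox{a.e.},
\end{equation}
where $C_\gamma$ depends only on $\gamma$.
\end{theorem}

Condition {\bf (A1)} allows any Lipschitz nozzle whose area stays between two
positive constants, for instance a periodic one. Condition {\bf (A2)} allows
conical ends. Under \eqref{A}, both {\bf (A1)} and $J<\infty$ hold whenever
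$a\in\L^1$, whatever the size of its norm.

If $A$ and the initial density are even and the initial momentum is odd, our
solutions keep this symmetry. The function $A=(R+|x|)^{n-1}$ satisfies
{\bf (A2)}, with $J=C(\gamma,n)R^{-n\theta}$. Hence \emph{the spherically
symmetric problem outside a ball has a global entropy solution for all bounded
data, all $n\ge2$ and all $\gamma>1$}. If the relative energy is finite, then
for all times
$$
|u|+\rho^\theta\le C(\gamma,n)\max\left\{M_0\,,\ \rho_\infty^\theta\,,\
(E/R^n)^{\theta/\gamma}\right\}.
$$
The last term corresponds to the pressure $E/R^n$ obtained by placing the whole
energy in a volume comparable to that of the ball.

Our proofs do not use \cite{CG}. The range of $\gamma$, the uniform bound
\eqref{unif} and the validity of the estimates for all entropy solutions also
go beyond what is stated there. We make no claim about uniqueness, or about
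flows that include the origin.

The method comes from the work of Amadori and Shen \cite{AS} on a scalar
integro-differential model of slow erosion. Their unknown also obeys an
equation with a quadratic right hand side along characteristics. They first
build a local solution by fractional steps. They then bound the exact solution
for all times, by balancing its growth along a characteristic against the
change in its spatial primitive, which the $\L^1$ norm controls. We apply this
idea with a primitive of the energy. Characteristics are not available for
$\L^\infty$ solutions of \eqref{eq}, and we replace them with exponential
entropies, a device introduced by Lax \cite{Lax} to prove maximum principles.
Barriers depending on $x$ are taken from \cite{T12,T17,CHY}. Riemann invariants
corrected by integrals of mass and energy were used by Tsuge \cite{T23} in a
difference scheme for a straight tube with a time-periodic force.

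Section 2 contains the local construction. In Section 3 we derive the barrier
estimate and prove both theorems. Some pointwise inequalities for entropy pairs
are collected in the Appendix.

\section{Local in time existence of bounded solutions}

The result of this section is of a known type, see \cite{DCL,MT}. We give a
proof because we need all $\gamma>1$, a coefficient $a$ which is only bounded,
and all the inequalities \eqref{ent}. We use two facts about the homogeneous
system, which hold for every $\gamma>1$ by \cite{DiP,DCL,LPT,LPS}.

\begin{itemize}
\item[\bf (F1)] If $a=0$, data with values in $\Sigma_M$ have a global entropy
solution with values in $\Sigma_M$.
\item[\bf (F2)] Let $U^j$ take values in a fixed $\Sigma_M$. If
$\eta(U^j)_t+q(U^j)_x$ is precompact in $H^{-1}_{loc}$ for every pair
\eqref{pair}, then a subsequence of $U^j$ converges a.e.
\end{itemize}
The solution in {\bf (F1)} is a limit of approximations with viscosity
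$\ve U_{xx}$ and strongly convergent data. It inherits from them the initial
term in \eqref{ent}. It also inherits the symmetry ($\rho$ even, $m$ odd) when
the data have it.

We also record a consequence of Definition~\ref{def}. By the weak form of
\eqref{eq}, an entropy solution on $[0,T)$ has a representative which is
weak-$*$ continuous in time. Its limit $U(T-)$ takes values in the convex set
$\Sigma_M$. Convex integral functionals are weakly lower semicontinuous.
Therefore, for test functions $\varphi\ge0$ which need not vanish at $t=T$,
\begin{equation}\label{term}
\int\eta(U(T-))\,\varphi(T,x)\,dx\ \le\ \mbox{left hand side of \eqref{ent}}\,.
\end{equation}
The same holds if the initial time and datum are replaced by $t$ and $U(t)$,
for a.e.\ $t<T$. In particular, $U$ followed by an entropy solution with datum
$U(T-)$ is again an entropy solution.

\begin{theorem}\label{thloc}
Assume \eqref{A}, with $a\not\equiv0$, and let
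$\tau=\tau(M_0)\doteq\ln2/(2\theta\|a\|_\infty M_0)$. Then
\eqref{eq}--\eqref{init} has an entropy solution on $[0,\tau)$ with values in
$\Sigma_{2M_0}$.
\end{theorem}

\begin{proof}
Choose $\Delta t$ with $\tau/\Delta t$ an integer, and set $t_i=i\Delta t$. On
$[t_i,t_{i+1})$ let $U^\Delta$ be a solution of the homogeneous system with
datum $U_i$, given by {\bf (F1)}. Then put
$$
U_{i+1}^-=U^\Delta(t_{i+1}-)\,,\qquad
U_{i+1}=\exp\big(-\Delta t\,a\,u_{i+1}^-\big)\,U_{i+1}^-\,.
$$

\paragraph{The $\L^\infty$ bound.}
The homogeneous step preserves each $\Sigma_M$. The source step leaves $u$
unchanged and multiplies $r$ by at most $\exp(\theta\Delta t\|a\|_\infty|u|)$.
By induction, as long as $t_i\le\tau$, the function $U_i$ satisfies
$$
|u|+r\le M_0\exp\big(2\theta\|a\|_\infty M_0t_i\big)\le2M_0\,.
$$

\paragraph{Compactness.}
Let $\psi$ be convex and let $\varphi$ be as in {\bf (H2)}. Summing
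\eqref{term} over the steps gives
\begin{multline}\label{disc}
\iint\big(\eta(U^\Delta)\varphi_t+q(U^\Delta)\varphi_x\big)\,dx\,dt
+\int\eta(U_0)\varphi(0,x)\,dx\\
+\sum_{i\ge1}\int\big(\eta(U_i)-\eta(U_i^-)\big)\varphi(t_i,x)\,dx\ \ge\ 0\,.
\end{multline}
By \eqref{pair}, the map $\lambda\mapsto\eta(\lambda U)$ is $C^2$ near
$\lambda=1$, uniformly for $U\in\Sigma_{2M_0}$. Hence
\begin{equation}\label{taylor}
\eta(U_i)-\eta(U_i^-)=-\Delta t\;a\,(u\eta^\sharp)(U_i^-)+O(\Delta t^2)\,.
\end{equation}
Thus the distributions $\eta(U^\Delta)_t+q(U^\Delta)_x$ are bounded in
$W^{-1,\infty}$, and are bounded above by measures of locally uniformly bounded
mass. They are therefore locally uniformly bounded measures, and are precompact
in $H^{-1}_{loc}$ by Murat's lemma \cite{Mu}. On $[-2M_0,2M_0]$, any $C^2$
function $\psi$ is a difference of convex $C^2$ functions. So {\bf (F2)}
applies, and $U^\Delta\to U$ a.e.\ along a subsequence.

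\paragraph{Convergence of the source.}
Set $\widetilde U^\Delta(t)=U_{i+1}^-$ for $t\in[t_i,t_{i+1})$, and let
$\eta_*=\frac12\rho u^2+\Pi(\rho)$ be the entropy generated by $\xi^2/2$. For
$0\le\phi\in C_c^1(\R)$ and a.e.\ $t$, the homogeneous equations and
\eqref{term} give
$$
\Big|\int(\widetilde U^\Delta-U^\Delta)(t)\,\phi\,dx\Big|\le C_\phi\Delta t\,,
\qquad
\int\big(\eta_*(\widetilde U^\Delta)-\eta_*(U^\Delta)\big)(t)\,\phi\,dx
\le C_\phi\Delta t\,.
$$
Any Young measure generated by $\widetilde U^\Delta$ thus has barycenter $U$,
and its average of $\eta_*$ is at most $\eta_*(U)$. Since $\eta_*$ is strictly
convex on $\Sigma_{2M_0}$, this measure is a Dirac mass. Hence
$\widetilde U^\Delta\to U$ in $\L^1_{loc}$. By \eqref{taylor}, the sum in
\eqref{disc} converges to $-\iint a\,(u\eta^\sharp)(U)\,\varphi$, and we obtain
\eqref{ent}.
\end{proof}

If $A$ is even, both steps of the scheme preserve the symmetry of the data, and
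so does the limit.

\section{Global existence of bounded solutions}

In Subsection~\ref{s31} we prove a local estimate for an arbitrary entropy
solution. Subsections~\ref{s32} and \ref{s33} deduce from it the bounds in
Theorems~\ref{th2} and \ref{th1}. Existence for all times follows in
Subsection~\ref{s34}.

\subsection{A barrier depending on the solution}\label{s31}

Set $b=|a|^{1+\theta}A^{-\theta}$. We begin with a formal computation, which
serves only as motivation. Suppose that $|u|+r\le M$, and follow a
characteristic $\dot x=u+c$ on which $w$ is close to $M$. By \eqref{riem},
$\dot w\le M|a|c$. The characteristic has speed of order $M$, and it overtakes
energy at a definite rate:
$$
\frac d{dt}\int_{-\infty}^{x(t)}b\,dy\gtrsim Mb\,,\qquad
\frac d{dt}\int_{-\infty}^{x(t)}A\eta_*\,dy=A(c\eta_*-up)\gtrsim AM^2\rho c\,.
$$
Since $\rho c$ is a multiple of $c^{1+1/\theta}$, these two rates together
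dominate $|a|c$ by Young's inequality. The two primitives are bounded, so $w$
can increase only by a small fraction of $M$ when $M$ is large.

For the proof we need some notation. Replacing $\varphi$ by $A\varphi$ in
\eqref{ent} gives
\begin{equation}\label{went}
(A\eta)_t+(Aq)_x\le A'\,(q-u\eta^\sharp)\,,
\end{equation}
in the weak sense and with the initial term. Here
\begin{equation}\label{src}
q-u\eta^\sharp=\theta\rho r\int s\,\big[\psi(u+rs)-u\,\psi'(u+rs)\big]\omega(s)\,ds\,,
\end{equation}
which vanishes for $\psi=1$ and for $\psi=\xi^2/2$. The latter generates the
pair $\eta_*$, $q_*=u(\eta_*+p)$, because $\int s^2\omega\,ds=\theta/\gamma$.

\paragraph{Exponential entropies.}
For $\psi=\e^{\beta\xi}$ with $\beta>0$, we have
\begin{equation}\label{expo}
q=(u+\mu)\eta\,,\qquad q-u\eta^\sharp=\mu(1-\beta u)\eta\,,
\end{equation}
where
\begin{equation}\label{mu}
\mu\doteq\theta r\,\Lambda(\beta r)\in[0,\theta r]\,,\qquad
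\Lambda(y)\doteq\frac{\int s\,\e^{ys}\omega(s)\,ds}{\int\e^{ys}\omega(s)\,ds}\,.
\end{equation}
The speed $u+\mu$ will play the role of $u+c$.

\paragraph{Energy pairs.}
The barrier is built from a pair $(H,Q)$ of one of the following types.
\begin{itemize}
\item[\bf (P1)] The relative energy: $H=H_\infty$ and $Q=q_*-\Pi'(\rho_\infty)m$.
\item[\bf (P2)] The energy above a level $k>0$: $(H,Q)=(\eta_k,q_k)$, generated
by the convex function $\psi_k(\xi)=\frac12k^2h(\xi^2/k^2)$. Here $h$ is the
convolution of $(y-2)_+$ with a smooth even probability density which is
positive exactly on $(-1,1)$.
\end{itemize}
We call $\rho_\infty^\theta$, respectively $k$, the \emph{level} of the pair.
Notice that $0\le\psi_k\le\xi^2/2$, and that $\psi_k$ vanishes exactly on
$[-k,k]$. By \eqref{went},
\begin{equation}\label{HQ}
(AH)_t+(AQ)_x\le S\,,
\end{equation}
where $S=0$ for {\bf (P1)} and $S=|A'|\,|q_k-u\eta_k^\sharp|$ for {\bf (P2)}.

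Proposition~\ref{papp} in the Appendix provides constants $\delta\in(0,1/8]$,
$\kappa>0$, $\beta_0\ge1$ and $C_1\ge\max\{1,\theta\}$, depending only on
$\gamma$, with the following properties. If $U\in\Sigma_M$ and the level is at
most $\delta M$, then
\begin{equation}\label{K1}
H\ge0\,,\qquad |Q|\le C_1MH\,.
\end{equation}
If in addition $w\ge(1-4\delta)M$ and $\beta M\ge\beta_0$, then
\begin{equation}\label{K2}
u+\mu\ge\kappa M\,,\qquad (u+\mu)H-Q\ge\kappa M^2\rho\mu\,.
\end{equation}

Given $M,T>0$ and $x_0\in\R$, we set
$$
V=C_1M\,,\qquad L=8VT\,,\qquad I=[x_0-L,x_0+L]\,,
$$
$$
\chi(y)=\min\{1,(2-2y/L)_+\}\,,\qquad \zeta(t,x)=\chi(|x-x_0|+Vt)\,.
$$

\begin{proposition}\label{pbar}
Let $U$ be an entropy solution on $[0,T)$ with values in $\Sigma_M$, where
$M\ge2M_0$. Let $(H,Q)$ be a pair of type {\bf (P1)} or {\bf (P2)} with level
at most $\delta M$, and define
$$
J_I=\int_Ib\,dx\,,\qquad
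E_I=\int_IAH(U_0)\,dx+\int_0^T\!\!\int S\zeta\,dx\,dt\,.
$$
Assume that
\begin{equation}\label{large}
M^\gamma>C_2\,J_IE_I^\theta\,,\qquad
C_2\doteq\theta\,\big(2/(\delta\kappa)\big)^{1+\theta}\,.
\end{equation}
Then $w\le(1-\delta)M$ for a.e.\ $(t,x)$ with $0<t<T$ and $|x-x_0|\le VT$.
\end{proposition}

\begin{proof}
Fix $J'>J_I$ and $E'>E_I$ such that $M^\gamma\ge C_2J'(E')^\theta$.

\paragraph{Construction of the barrier.}
Set $\mathcal H=AH\zeta$ and $\mathcal Q=AQ\zeta$. Since
$\zeta_t+V|\zeta_x|\le0$, \eqref{HQ} and \eqref{K1} give
$\mathcal H_t+\mathcal Q_x\le S\zeta$. In particular, for a.e.\ $t$,
\begin{equation}\label{enb}
\int\mathcal H(t,x)\,dx\le\int_IAH(U_0)\,dx+\int_0^t\!\!\int S\zeta\,dx\,dt'\,.
\end{equation}
Introduce the primitives
$$
P(t,x)=\int_x^\infty\mathcal H(t,y)\,dy+\int_t^T\!\!\int S\zeta\,dy\,dt'\,,
\qquad B(x)=\int_{x_0-L}^xb\,dy\,.
$$
By \eqref{enb}, and by integrating the differential inequality over
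$(x,\infty)$, we get
\begin{equation}\label{P}
0\le P\le E'\,,\qquad P_x=-\mathcal H\,,\qquad P_t\le\mathcal Q
\end{equation}
in the sense of distributions. On $(0,T)\times I$ define
$$
\Phi=(1-3\delta)M+\delta M\Big(1-\frac P{E'}\Big)+\delta M\frac B{J'}\,.
$$
Then $(1-3\delta)M\le\Phi\le(1-\delta)M$.

\paragraph{The weighted entropy inequality.}
Fix $T'<T$ and $0<\ve<T-T'$. A superscript $\ve$ will denote the average in
time over $[t,t+\ve]$. The function $\Phi^\ve$ is Lipschitz on
$[0,T']\times I$ and has the same bounds as $\Phi$. By \eqref{P}, a.e.\ we have
\begin{equation}\label{Phi}
\Phi^\ve_t\ge-\delta M\frac{\mathcal Q^\ve}{E'}\,,\qquad
\Phi^\ve_x=\delta M\Big(\frac{\mathcal H^\ve}{E'}+\frac b{J'}\Big)\,.
\end{equation}
Let $\tilde\zeta=\chi(2|x-x_0|+2Vt)$. Then $\zeta=1$ on the support of
$\tilde\zeta$, and $\tilde\zeta=1$ on the rectangle in the statement. Moreover
$\tilde\zeta_t+(u+\mu)\tilde\zeta_x\le0$, because $|u+\mu|\le V$.

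Let $\eta\ge0$ be generated by $\e^{\beta\xi}$, with $\beta M\ge\beta_0$. We
test \eqref{went} with $(T'-t)_+\,\tilde\zeta\,\e^{-\beta\Phi^\ve}$, and use
\eqref{expo} and \eqref{Phi}. The resulting inequality contains no derivative
of $\Phi^\ve$. As $\ve\to0$, the functions $\Phi^\ve$, $\mathcal H^\ve$ and
$\mathcal Q^\ve$ converge boundedly a.e. We obtain
\begin{multline}\label{main}
\int_0^{T'}\!\!\int A\eta\,\e^{-\beta\Phi}\tilde\zeta\,dx\,dt\ \le\
T\,\e^{-\beta(1-3\delta)M}\int_IA\eta(U_0)\,dx\\
+\beta\int_0^{T'}\!\!\int(T'-t)\,A\eta\,\e^{-\beta\Phi}\tilde\zeta\;
\mathcal R\,dx\,dt\,,
\end{multline}
where
$$
\mathcal R=a\mu\Big(\frac1\beta-u\Big)
-\delta M\left[\frac{A\big((u+\mu)H-Q\big)}{E'}+\frac{(u+\mu)\,b}{J'}\right].
$$

\paragraph{The sign of $\mathcal R$.}
Consider a point where $w\ge(1-4\delta)M$. The first term of $\mathcal R$ is at
most $2M|a|\mu$. By \eqref{K2} and $\rho\ge(\mu/\theta)^{1/\theta}$, the square
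bracket is at least $\kappa(X+Y)$, with
$$
X=\frac{AM^2\mu^{1+1/\theta}}{\theta^{1/\theta}E'}\,,\qquad Y=\frac{Mb}{J'}\,.
$$
Recalling the definition of $b$, and that $\gamma=1+2\theta$, we find
$$
X+Y\ \ge\ X^{\frac\theta{1+\theta}}\,Y^{\frac1{1+\theta}}
=|a|\,\mu\left(\frac{M^\gamma}{\theta J'(E')^\theta}\right)^{\frac1{1+\theta}}
\ge\ \frac{2|a|\mu}{\delta\kappa}\,.
$$
Hence $\mathcal R\le0$ at such a point.

\paragraph{The limit $\beta\to\infty$.}
At all other points,
$$
\eta\,\e^{-\beta\Phi}\le\rho\,\e^{\beta(w-\Phi)}\le\rho\,\e^{-\beta\delta M}\,,
$$
and $\mathcal R$ is bounded on $(0,T')\times I$ uniformly in $\beta$. Also
$\eta(U_0)\le M_0^{1/\theta}\e^{\beta M_0}$, with $M_0\le(1-4\delta)M$. The
right hand side of \eqref{main} is therefore at most
$C(1+\beta)\e^{-\beta\delta M}$, with $C$ independent of $\beta$.

On the other hand, wherever $\rho>0$ and $w>\Phi$,
$$
\eta\,\e^{-\beta\Phi}=\rho\int\e^{\beta(u+rs-\Phi)}\omega(s)\,ds\to\infty\,.
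$$
By Fatou's lemma, this can happen only on a null subset of
$\{\tilde\zeta>0,\ t<T'\}$. At the vacuum $w=0$. Since $\Phi\le(1-\delta)M$ and
$T'<T$ is arbitrary, the proposition follows.
\end{proof}

In the next two subsections, $U$ is any entropy solution on $[0,T)$, and
$$
M\doteq\mathop{\rm ess\,sup}_{(0,T)\times\R}\ \max\{w,-z\}<\infty\,.
$$
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $w$ and $-z$, and preserves $H$
and $S$. So Proposition~\ref{pbar} also gives $-z\le(1-\delta)M$. By the
definition of $M$, these two bounds cannot hold a.e.\ on $(0,T)\times\R$. Thus:
\begin{itemize}
\item[$(*)$] \emph{If $M\ge2M_0$, there is a point $x_0$ at which
\eqref{large} fails for every pair of level at most $\delta M$.}
\end{itemize}

\subsection{A uniform bound for data of finite energy}\label{s32}

Under the assumptions of Theorem~\ref{th2}, suppose that $M\ge2M_0$ and
$\delta M\ge\rho_\infty^\theta$. For the pair {\bf (P1)} we have $J_I\le J$ and
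$E_I\le E$, for every $x_0$ and $T$. By $(*)$, $M^\gamma\le C_2JE^\theta$. This
proves \eqref{unif}, with $C_\gamma=\max\{1/\delta,C_2^{1/\gamma}\}$.

\subsection{Bounds for arbitrary bounded data}\label{s33}

We now prove the estimate in Theorem~\ref{th1}. The length of $I$ is
proportional to $MT$, so we must show that $J_IE_I^\theta$ grows more slowly
than $M^\gamma$. We may assume that $M\ge\max\{1,2M_0\}$.

\paragraph{The case (A1).}
Use {\bf (P1)} with $\rho_\infty=0$. Both $J_I$ and $E_I$ are at most $CMT$,
where $C$ depends only on $\gamma$, $A$ and $M_0$. By $(*)$,
$$
M^{1+2\theta}\le C_2\,(CMT)^{1+\theta}\,.
$$
Hence $M\le C'T^{(1+\theta)/\theta}$, which is the stated bound.

\paragraph{The case (A2).}
Choose $N\ge1$ with $|a(x)|\le N/(1+|x|)$. Then $A(x)\le A(0)(1+|x|)^N$, and
$J<\infty$ by \eqref{A}. Below, constants may depend on $\gamma$, $A$, $M_0$
and an upper bound for $T$, but not on $U$, $M$ or $x_0$.

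First let $|x_0|\ge2L$. On $I$ we have $|a|\le N/L$ and
$\sup_IA\le3^N\inf_IA$. The pair {\bf (P1)} with $\rho_\infty=0$ gives
\begin{equation}\label{far}
J_IE_I^\theta\le 2L\,(N/L)^{1+\theta}\big(\inf_IA\big)^{-\theta}
\big(CL\sup_IA\big)^\theta\le C\,.
\end{equation}

Now let $|x_0|<2L$. The total energy in $I$ may be too large, so we keep only
the part above a suitable level. Put $k_j=2^jM_0$, and let $S_j$ be the source
in \eqref{HQ} for the pair $(\eta_{k_j},q_{k_j})$. Notice that
$\eta_{k_j}(U_0)=0$. Let $\alpha=(N+1)/(N+2)$, and fix an integer $\ell\ge1$
with $(N+1)\alpha^\ell\le1$. We may assume $\delta M\ge k_\ell$, since
otherwise $M$ is already bounded. Define
$$
Y_0=1+\int_IA\eta_*(U_0)\,dx\ \le\ CM^{N+1}
$$
and, for $1\le j\le\ell$,
$$
X_j(t)=\int_0^t\!\!\int S_j\zeta\,dx\,dt'\,,\qquad Y_j=1+X_j(T)\,.
$$
By \eqref{enb}, for a.e.\ $t$ we have $\int A\eta_{k_j}\zeta\,dx\le X_j(t)\le
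Y_j$ if $j\ge1$. Since $\eta_{k_0}\le\eta_*$, we also have
$\int A\eta_{k_0}\zeta\,dx\le Y_0$.

Proposition~\ref{psrc} in the Appendix gives
$$
S_j\le C|A'|\big(\eta_{k_j}+\min\{1,\eta_{k_{j-1}}\}\big)\,.
$$
Let $D\ge1$. We bound the minimum by $1$ for $|x|\le D$, and by
$\eta_{k_{j-1}}$ for $|x|>D$, where $|A'|\le NA/D$. This yields
$$
X_j'(t)\le CX_j(t)+C\big(D^{N+1}+Y_{j-1}/D\big)\,.
$$
With $D=Y_{j-1}^{1/(N+2)}$, Gronwall's lemma gives $Y_j\le CY_{j-1}^\alpha$.
After $\ell$ steps we reach $Y_\ell\le CM$. Thus the pair {\bf (P2)} of level
$k_\ell$ satisfies
\begin{equation}\label{near}
J_IE_I^\theta\le JY_\ell^\theta\le CM^\theta\,.
\end{equation}
By $(*)$, \eqref{far} and \eqref{near}, we have $M^\gamma\le CM^\theta$. Since
$\gamma>\theta$, this bounds $M$.

\subsection{Continuation of the solution}\label{s34}

It remains to prove existence in Theorems~\ref{th1} and \ref{th2}. By
{\bf (F1)} we may assume $a\not\equiv0$. Fix $T>0$. We have found a number
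$M^*\ge M_0$ such that every entropy solution with datum $U_0$, on any interval
$[0,T_1)$ with $T_1\le T$, takes values in $\Sigma_{M^*}$.

Theorem~\ref{thloc} gives a solution on some interval $[0,T_1)$. If $T_1<T$,
then $U(T_1-)$ takes values in $\Sigma_{M^*}$. By Theorem~\ref{thloc} and
\eqref{term}, the solution extends up to time $\min\{T,T_1+\tau(M^*)\}$. The
extension is an entropy solution with datum $U_0$, so it again takes values in
$\Sigma_{M^*}$. Finitely many such steps reach time $T$. Taking
$T=1,2,\dots$ in turn, we obtain a global entropy solution. In the symmetric
case each step preserves the symmetry. Theorems~\ref{th1} and \ref{th2} are
proved. \qed

\appendix
\section{Properties of the entropy pairs}

We prove here the pointwise inequalities used in Section 3. The function $h$
satisfies $h(0)=0$, $0\le h'\le1$, and $h(y)=y-2$ for $y\ge3$. Therefore
\begin{equation}\label{g}
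\psi_k(\xi)=\tfrac12\xi^2-k^2+g_k(\xi)\,,
\end{equation}
where $0\le g_k\le k^2$, $|g_k'|\le2k$, and $g_k(\xi)=0$ for $|\xi|\ge2k$.

\begin{proposition}\label{papp}
There are constants $\delta\in(0,1/8]$, $\kappa>0$, $\beta_0\ge1$ and
$C_1\ge\max\{1,\theta\}$, depending only on $\gamma$, such that the following
holds. Let $M>0$ and $U\in\Sigma_M$, and let $(H,Q)$ be of type {\bf (P1)} or
{\bf (P2)} with level at most $\delta M$. Then \eqref{K1} holds. If moreover
$w\ge(1-4\delta)M$ and $\beta M\ge\beta_0$, then \eqref{K2} holds.
\end{proposition}

\begin{proof}
We treat the three inequalities in turn.

\paragraph{Bound on the flux.}
For {\bf (P2)}, \eqref{K1} follows from \eqref{pair} and $\psi_k\ge0$. For
{\bf (P1)}, $H\ge0$ by convexity, and
$$
Q=uH+u\big(p(\rho)-p(\rho_\infty)\big)\,.
$$
If $\rho_\infty=0$ or $\rho\notin[\rho_\infty/2,2\rho_\infty]$, then
$|p(\rho)-p(\rho_\infty)|\le CH$ by homogeneity. In the remaining case,
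$$
|u|\,|p(\rho)-p(\rho_\infty)|\le C\rho_\infty^\theta
\big(\rho_\infty u^2+\rho_\infty^{\gamma-2}(\rho-\rho_\infty)^2\big)
\le C'\rho_\infty^\theta H\,.
$$
Since $|u|\le M$ and $\rho_\infty^\theta\le M$, this proves \eqref{K1}.

\paragraph{Lower bound on the speed.}
The function $\Lambda$ in \eqref{mu} satisfies $\Lambda(0)=0$ and
$\Lambda(+\infty)=1$. Its derivative is a variance, and is continuous and
positive. Hence there is $y_0=y_0(\gamma)>0$ with
\begin{equation}\label{Lam}
\Lambda(y)\ge\tfrac9{10}\min\{1,y/y_0\}\,,\qquad y\ge0\,.
\end{equation}

From now on let $w\ge(1-4\delta)M\ge M/2$. Together with $r-u\le M$, this gives
$u\ge-2\delta M$. Set $\theta_0=\min\{1,\theta\}$ and take
$\delta\le\theta_0/12$. Then
$$
u+\theta r\ge\theta_0w+(1-\theta_0)u\ge(\theta_0-6\delta)M\ge\theta_0M/2\,.
$$
For any $\ve>0$, distinguishing $r\le\ve M$ from $r>\ve M$, we have
$$
\theta r-\mu\le\theta M\max\{\ve,\,1-\Lambda(\ve\beta M)\}\,.
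$$
Choosing $\ve$ small and then $\beta_0$ large gives $u+\mu\ge\theta_0M/4$.

\paragraph{Lower bound on the relative flux.}
Put $\sigma=r\sqrt{\theta/\gamma}\le r/\sqrt2$ and $\nu=\sqrt{u^2+\sigma^2}$.
Then $\eta_*=\rho\nu^2/2$ and $p=\theta\rho\sigma^2$. Since $w\ge M/2$, the
Cauchy--Schwarz inequality gives $\nu\ge\kappa_1M$, where
$\kappa_1=\frac12(1+\gamma/\theta)^{-1/2}$. Using $2\sigma|u|\le\nu^2$ and
$|u|\le\nu$, we get
$$
\frac{|u|\,p}{\eta_*}=\frac{2\theta\sigma^2|u|}{\nu^2}
\le\frac{\theta r}{\sqrt2}\min\Big\{1,\frac{2r}{\kappa_1M}\Big\}\,.
$$
If $\beta_0\ge2y_0/\kappa_1$, then by \eqref{Lam} the right hand side is at
most $\frac{10}{9\sqrt2}\mu\le\frac45\mu$. Therefore
\begin{equation}\label{core}
\mu\eta_*-up\ \ge\ \tfrac15\mu\eta_*\ \ge\ \tfrac1{10}\kappa_1^2M^2\rho\mu\,.
\end{equation}

For {\bf (P1)} we compute
$$
(u+\mu)H-Q=\mu\eta_*-up-\Pi'(\rho_\infty)\rho\mu+(u+\mu)\,p(\rho_\infty)\,.
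$$
The last term is nonnegative, and
$\Pi'(\rho_\infty)=\frac\theta2\rho_\infty^{2\theta}\le\frac\theta2\delta^2M^2$.

For {\bf (P2)}, \eqref{g} gives
$$
(u+\mu)H-Q=\mu\eta_*-up-k^2\rho\mu
+\rho\int(\mu-\theta rs)\,g_k(u+rs)\,\omega(s)\,ds\,.
$$
The integral vanishes if $z\ge2k$. Otherwise $z<M/4$, so that
$r=(w-z)/2\ge M/8$. For $\beta_0\ge8y_0$ this implies $\theta r\le2\mu$, and
the last term is at least $-2k^2\rho\mu$.

In both cases \eqref{core} yields
$$
(u+\mu)H-Q\ge\Big(\tfrac1{10}\kappa_1^2-\big(3+\tfrac\theta2\big)\delta^2\Big)
M^2\rho\mu\,.
$$
For $\delta$ small, \eqref{K2} follows with
$\kappa=\min\{\theta_0/4,\kappa_1^2/20\}$.
\end{proof}

\begin{proposition}\label{psrc}
For every $k>0$ there is $C=C(k,\gamma)$ such that, for all states $U$,
$$
|q_{2k}-u\eta_{2k}^\sharp|\le C\big(\eta_{2k}+\min\{1,\eta_k\}\big)\,.
$$
\end{proposition}

\begin{proof}
By \eqref{src}, the left hand side vanishes if $|u|+r\le2k$. Assume therefore
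that $|u|+r>2k$. By \eqref{g}, we may replace $\psi_{2k}$ with $g_{2k}$ in
\eqref{src}. Since $g_{2k}'(u+rs)\ne0$ forces $|u|\le r+4k$, we obtain
\begin{equation}\label{s1}
|q_{2k}-u\eta_{2k}^\sharp|\le C\rho\,r\,(r+k)\,.
\end{equation}
Let $r_0=4k\sqrt{\gamma/\theta}$. If $r\ge r_0$, then
$$
\eta_{2k}\ge\eta_*-4k^2\rho\ge\frac\theta{4\gamma}\rho r^2\,,
$$
so the right hand side of \eqref{s1} is at most $C\eta_{2k}$.

If $r<r_0$, that right hand side is at most $C\rho$, and
$\rho\le r_0^{1/\theta}$. By symmetry we may take $u\ge0$. For
$1-k/(2r_0)\le s<1$ we then have $u+rs\ge3k/2$, so that
$$
\eta_k\ge\rho\,\psi_k(3k/2)\int_{1-k/(2r_0)}^1\omega(s)\,ds\,.
$$
Hence $\rho\le C\min\{1,\eta_k\}$, which completes the proof.
\end{proof}

\end{document}
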